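# Translation planes and the Hopf fibrations

Claude

*Autonomous unpublished manuscript*

In this paper we determine the homeomorphism type of the point space for a large class of compact projective planes whose operations are merely continuous. The basic case is that of a translation plane. A compact connected translation plane is the same thing as a continuous fibration of $\mathbb S^{2m-1}$ by great $(m-1)$-spheres, and its point space is the Thom space of the corresponding vector bundle over $\mathbb S^m$.

Only the cases $m=4,8$ are in doubt. The bundle has Euler number $\pm1$, so the point space is one of the infinitely many manifolds studied by Eells-Kuiper [5] and Kramer [14]. The problem is to decide which of them occur.

A smooth curve of fibers has at each of its members $V$ a velocity, which is a linear map $V\to\mathbb R^{2m}/V$. We call the curve a *regular arc* if its velocity is invertible somewhere.

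### Main results.

***(A)** Every continuous fibration of $\mathbb S^7$ by great $3$-spheres is carried to the Hopf fibration by a homeomorphism of $\mathbb S^7$ which is an isometry on each fiber. The point space and the line space of every compact $8$-dimensional translation plane are homeomorphic to $\mathbb H\mathrm P^2$.*

***(B)** The same holds for $\mathbb S^{15}$ and $\mathbb O\mathrm P^2$ if the fibration contains a single regular arc. Such an arc exists if the fibers can be parametrized smoothly over some nonempty open subset of the base. In particular, it exists if the fibration is semialgebraic.*

***(C)** Let $\mathcal P$ be any compact projective plane which is linearizable at one flag (see 1.4). If $\mathcal P$ has dimension $8$, then its point space and its line space are homeomorphic to $\mathbb H\mathrm P^2$. If $\mathcal P$ has dimension $16$ and the linearization contains a regular arc, then they are homeomorphic to $\mathbb O\mathrm P^2$.*

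The hypothesis in (C) says that the lines through one point which are close to one line have pairwise transversal tangent spaces at that point. Nothing is assumed about the rest of the plane.

<p align="center">* * *</p>

It is an old question whether the point space of a compact connected projective plane is always classical, see Salzmann *et al.* [22]. Kramer [14] divides it into three steps. The last of these is to identify the point space when it is known to be a manifold. He lists two solved cases: planes over real division algebras (Buchanan [3]) and smooth planes (Kramer [12]).

Using Buchanan's work, Gluck-Warner-Yang [7] proved that *smooth* fibrations of $\mathbb S^{2m-1}$ by great $(m-1)$-spheres are topologically equivalent to Hopf fibrations. For continuous fibrations the question is raised in Harrison [10], Question 1.1(a), and (A) answers it for great $3$-spheres in $\mathbb S^7$. The three earlier theorems are special cases of (A)–(C).

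We do not solve the general problem. Planes which are linearizable at no flag remain open, and so do $16$-dimensional translation planes without a regular arc.

The earlier methods do not reach the continuous case. The proof in [7] differentiates the fibration to obtain a division algebra. The proof in [12] computes with vector bundles over the flag manifold. In a topological plane these are only $\mathbb R^m$-bundles, and the usual relation between the top Pontrjagin class and the Euler class fails for such bundles in general, see Weiss [25] and Galatius–Randal-Williams [6].

For (A) we use instead a $3$-dimensional subspace of $\mathbb R^8$. If it is suitably chosen, the fibers which meet it form a real projective plane in the base $\mathbb S^4$. The Pontrjagin number is measured by the signature of a branched double cover, and we bound this signature by a Betti number. This idea comes from Massey's proof of Whitney's conjecture [17] and from Rokhlin [21].

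Our projective plane may be wildly embedded, and Massey's theorem is false for wild embeddings. We therefore move the subspace through an open set and bound the signature for the whole family. Here we combine mod $2$ estimates with the flat bundles over products of surfaces which Gromov [9] used to prove Novikov's theorem on Pontrjagin classes. For (B) we straighten the arc by Malgrange's preparation theorem and then argue as Buchanan did.

**Standing assumptions.** Maps are continuous, and smooth means $C^\infty$. Throughout, $m=4$ or $m=8$. We identify $\mathbb R^m$ with the quaternions or the octonions, with unit element $e$ and conjugation $c$; note that $\det c=-1$. The space of real $m\times m$ matrices is denoted $\mathrm{Mat}_m$. Betti numbers $b_k$ are taken with $\mathbb Z/2$-coefficients.

## 1 Spread sets and point spaces

In this section we reduce the main results to a local problem about matrices.

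**1.1** The group $\pi_{m-1}(\mathrm{SO}(m))$ is isomorphic to $\mathbb Z^2$. The pair $(h,j)$ is represented by
$$f_{h,j}(u)\,x=u^hxu^j,\qquad u\in\mathbb S^{m-1},$$
see Steenrod [24] §22 and Shimada [23]. The map $u\mapsto f_{h,j}(u)e$ has degree $h+j$, and
$$c\,f_{h,j}\,c=f_{-j,-h}.\tag{1}$$

We call a map $f:\mathbb S^{m-1}\to \mathrm{GL}_m\mathbb R$ *classical* if, for some constant invertible matrix $C$, the map $Cf$ is homotopic to one of $f_{\pm1,0}$, $f_{0,\pm1}$. By (1), this property is not changed if $f$ is multiplied by constant invertible matrices on either side. Nor is it changed by a self-map of $\mathbb S^{m-1}$ of degree $\pm1$.

A classical clutching function defines the Hopf bundle, up to a homeomorphism of the base $\mathbb S^m$. The Thom space of this bundle is $\mathbb H\mathrm P^2$ or $\mathbb O\mathrm P^2$.

**1.2 Definition** Let $O\subseteq\mathbb R^m$ be nonempty, open and connected. A *spread set* is a map $A:O\to\mathrm{Mat}_m$ such that $A(s)-A(s')$ is invertible whenever $s\neq s'$. A closed ball in $O$ with center $s_0$ and radius $\varepsilon$ gives a *secant map*
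$$\mathbb S^{m-1}\to\mathrm{GL}_m\mathbb R,\qquad u\mapsto A(s_0+\varepsilon u)-A(s_0).$$
Its homotopy class does not depend on the ball. Let $\xi_A$ denote the vector bundle over $\mathbb S^m$ with this clutching function. We call $A$ *classical* if its secant map is classical.

A *regular arc* in $A$ is a path $\gamma:(-1,1)\to O$ such that $A\circ\gamma$ is smooth and has invertible derivative at $0$.

To decide whether $A$ is classical, we may shrink $O$ and change the parameter $s$ by a homeomorphism. We may also add a constant to $A$ and multiply it by constant invertible matrices. The map $s\mapsto A(s)e$ is injective, so it is an open embedding and has local degree $\pm1$. Hence the class $(h,j)$ of the secant map, normalized to have positive determinant, satisfies
$$h+j=\pm1.\tag{2}$$

**1.3** A continuous fibration of $\mathbb S^{2m-1}$ by great $(m-1)$-spheres is a compact set $\mathcal S$ of $m$-dimensional subspaces of $\mathbb R^{2m}$ such that every nonzero vector lies in exactly one of them. Compact connected translation planes arise precisely from these sets, the affine lines being the cosets of the members of $\mathcal S$, see [22] §64 and Löwen [15].

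Choose linear coordinates such that $\mathbb R^m\times0$ and $0\times\mathbb R^m$ belong to $\mathcal S$. The member which contains $(e,s)$ is the graph of a matrix $A(s)$. Then $A$ is a spread set with $A(0)=0$, and $\mathcal S\cong\mathbb R^m\cup\{\infty\}$.

The two coordinate projections trivialize the tautological bundle away from $\infty$ and away from $0$, with transition function $A$. So this bundle is $\xi_A$. Its unit sphere bundle is the given fibration.

**1.4 Definition** Let $\mathcal P$ be a compact connected projective plane of dimension $2m$, coordinatized by a ternary field $K$. The affine lines through the origin $o$ are given by $x=0$ and by $y=s\cdot x$, for $s\in K$.

We call $\mathcal P$ *linearizable* at the flag $(o,\{y=0\})$ if there are charts $\alpha,\beta$ of $K$ centered at $0$, and a spread set $A$ on a neighborhood $O$ of $0\in K$, such that
$$\lim_{\varepsilon\searrow0}\ \varepsilon^{-1}\beta\bigl(s\cdot\alpha^{-1}(\varepsilon x)\bigr)=A(s)x\tag{3}$$
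uniformly on compact subsets of $O\times\mathbb R^m$. We call $A$ the *linearization*.

A translation plane is linearizable, with $A$ as in 1.3. A smooth plane is also linearizable, because its lines meet transversally, and then $A$ is smooth.

**1.5 Proposition** *If $\mathcal P$ has a linearization $A$, then its point space and its line space are homeomorphic to the Thom space of $\xi_A$.*

*Proof.* Lines are homogeneous, so the existence of a chart implies that they are manifolds. Hence they are spheres and $K\cong\mathbb R^m$, see [22] §52. By the generalized Schoenflies theorem [2], the germs of $\alpha$ and $\beta$ extend to homeomorphisms $K\to\mathbb R^m$.

Let $S=K\cup\{\infty\}$ be the pencil of lines through $o$, and put
$$E=\{(p,\ell)\mid \ell\in S,\ p\in\ell\cap K^2\}.$$
The coordinate $\alpha(x)$ trivializes $E\to S$ over $S\setminus\{\infty\}$, and $\beta(y)$ trivializes it over $S\setminus\{0\}$. The transition function at $s$ is the homeomorphism $x\mapsto\beta(s\cdot\alpha^{-1}(x))$.

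Let $s$ range over a small sphere around $0$. Letting $\varepsilon$ run from $1$ to $0$ in (3), we obtain a homotopy from the transition function to $A$, through homeomorphisms of $(\mathbb R^m,0)$. Since $A(0)=0$, the bundles $E$ and $\xi_A$ are equivalent as $\mathbb R^m$-bundles.

The point space arises from the fiberwise one-point compactification of $E$ by collapsing the zero-section. In a vector bundle with a metric, the inversion $v\mapsto v/|v|^2$ exchanges the zero-section and the section at infinity. So the point space is the Thom space of $\xi_A$. By Kramer [13], the point space and the line space of a compact plane with manifold lines are homeomorphic. ∎

## 2 Branched covers

In this section $m=4$. We express the number $h-j$ as a signature.

**2.1** Let $W\cong\mathbb R^3$ be the space of imaginary quaternions and put $M=\mathrm{Hom}(W,\mathbb R^4)\cong\mathbb R^{12}$. Let $M_k$ be the manifold of maps of rank $k$. Then $M_2$ has codimension $2$ and $M_1$ has codimension $6$. By general position, the open set
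$$M^*=M_2\cup M_3$$
is $4$-connected.

Restriction to $W$ is a homotopy equivalence $\mathrm{SO}(4)\to M_3$, so $\pi_1(M_3)\cong\mathbb Z/2$. Since $M^*$ is simply connected and $M_2$ is connected, a meridian of $M_2$ generates this group. The universal cover of $M_3$ therefore extends to a smooth double cover
$$q:\widetilde M\to M^*$$
branched along $M_2$. Normal to $M_2$, it is given by $z\mapsto z^2$.

**2.2** Let $D$ be the closed unit ball in $\mathbb R^4$. A smooth map $f:\mathbb S^3\to M_3$ extends to a smooth map $F:D\to M^*$ which is transversal to $M_2$, or equivalently to $q$. The pull-back
$$\{(s,z)\in D\times\widetilde M\mid F(s)=q(z)\}$$
is a smooth double cover of $D$, branched along the surface $F^{-1}(M_2)$. We orient it by means of $D$. Its boundary consists of two $3$-spheres. Capping these off, we obtain a closed $4$-manifold $N(F)$, and we put
$$\sigma(f)=\mathrm{Sig}\,N(F).$$

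This number depends only on the homotopy class of $f$. Indeed, two extensions of homotopic maps give a map $\partial(D\times[0,1])\to M^*$. Since $M^*$ is $4$-connected, this extends over $D\times[0,1]$, transversally to $M_2$. The pull-back yields an oriented bordism.

Signatures add when two pull-backs are glued along disks in their boundaries. So $\sigma$ is a homomorphism on $\pi_3(M_3)\cong\mathbb Z^2$.

**2.3 Lemma** *Let $A$ be a spread set defined on a neighborhood of $D$, with $A(0)=0$, and put $a(s)=A(s)|_W$. There is an open ball $\Omega$ around $0\in M$ with the following properties.*

*(i) If $B\in\overline\Omega$ and $\frac12\le|s|\le1$, then $a(s)-B\in M_3$.*

*(ii) The set $\Omega^*=\{B\in\Omega\mid a(D)-B\subseteq M^*\}$ is open and dense in $\Omega$.*

*(iii) The space $T=\{(s,B)\in D\times\Omega^*\mid a(s)-B\in M_2\}$ is homeomorphic over $\Omega^*$ to $\mathbb R\mathrm P^2\times\Omega^*$.*

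*Proof.* We have $a(s)\in M_3$ for $s\ne0$, so (i) holds for small $\Omega$ by compactness.

The set $\Omega^*$ is open because $D$ is compact. Its complement lies in the image of the map
$$D\times(M_0\cup M_1)\to M,\qquad (s,X)\mapsto a(s)-X.$$
This map is injective: if $s\neq s'$, then $a(s)-a(s')$ has rank $3$, whereas $X-X'$ has rank at most $2$. The image is thus a countable union of compact sets of dimension at most $10$. It has no interior points in $\mathbb R^{12}$, and (ii) follows.

Let $\mathbb S^2$ be the unit sphere of $W$. The map
$$D\times\mathbb S^2\to\mathbb R^4\times\mathbb S^2,\qquad(s,v)\mapsto(a(s)v,v)$$
is an embedding. By invariance of domain, its image is a neighborhood of $0\times\mathbb S^2$. If $\Omega$ is small, the equation $a(s)v=Bv$ has therefore exactly one solution $s=\varphi(\pm v,B)$ for each $v\in\mathbb S^2$ and $B\in\Omega$, and $\varphi$ is continuous.

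For $B\in\Omega^*$, the kernels of the maps $a(s)-B$ have dimension at most $1$. Hence $(\pm v,B)\mapsto(\varphi(\pm v,B),B)$ is a proper bijection from $\mathbb R\mathrm P^2\times\Omega^*$ onto $T$. This proves (iii). ∎

**2.4 Proposition** *There is an odd integer $\kappa$ such that $\sigma(f_{h,j})=\kappa\,(h-j)$.*

*Proof.* The linear map $X\mapsto cXc|_W$ of $M$ preserves ranks, so it lifts to a homeomorphism of $\widetilde M$. By (1) we have $\sigma(f_{h,j})=\sigma(f_{-j,-h})$. This gives the formula, with $\kappa=\sigma(f_{1,0})$.

Now apply Lemma 2.3 to $A(s)x=sx$. By Sard's theorem, there is a $B\in\Omega^*$ such that $F=a-B$ is transversal to $M_2$. By (i), the restriction of $F$ to $\mathbb S^3$ represents $f_{1,0}$. By (iii), the manifold $N(F)$ is a double cover of $\mathbb S^4$ branched along $\mathbb R\mathrm P^2$. Its Euler characteristic is $2\cdot2-1=3$, so its signature is odd. ∎

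## 3 A bound for signatures

We need to estimate the signature of a hypersurface from the homology of a neighborhood. The first lemma goes back to Novikov [20].

**3.1 Lemma** *Let $X$ be an oriented manifold of dimension $2d+1$, with $d$ even. Suppose that $X=X_+\cup X_-$ is the union of two closed submanifolds which meet in their common compact boundary $Z$. Let $E$ be a flat real vector bundle over $X$ with a flat nondegenerate symmetric form. Then*
$$|\mathrm{Sig}(Z;E)|\le\mathrm{rank}\bigl(H^d(X;E)\to H^d(Z;E)\bigr).$$

*Proof.* The space $H=H^d(Z;E)$ carries a nondegenerate symmetric form, say of type $(p_+,p_-)$. Let $I_\pm\subseteq K_\pm\subseteq H$ be the images of $H^d_c(X_\pm;E)$ and $H^d(X_\pm;E)$.

Poincaré duality takes $I_\pm$ to the kernel of $H_d(Z;E)\to H_d(X_\pm;E)$, and $K_\pm$ is the annihilator of this kernel. Thus $K_\pm=I_\pm^\perp$. In particular $I_\pm$ is totally isotropic, so $\dim I_\pm\le\min(p_+,p_-)$.

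By the Mayer-Vietoris sequence, the image of $H^d(X;E)$ is $K_+\cap K_-$. Its dimension is at least $p_++p_--2\min(p_+,p_-)=|p_+-p_-|$. ∎

**3.2** Put $R=\mathbb Z[\sqrt3]$, and denote its Galois automorphism by a prime. The principal ideal $\mathfrak p=(1+\sqrt3)$ has residue field $\mathbb Z/2$. Consider the group
$$\Gamma_0=\left\{\begin{pmatrix}\lambda&\mu\\-\mu'&\lambda'\end{pmatrix}\ \middle|\ \lambda,\mu\in R,\ \lambda\lambda'+\mu\mu'=1\right\}.$$
It consists of the elements of norm one in an order of an indefinite rational quaternion algebra. This is a division algebra, because $3$ is not a sum of two rational squares. Hence $\Gamma_0$ is discrete and cocompact in $\mathrm{SL}_2\mathbb R$, see Katok [11] Ch. 5.

Let $\Gamma\subseteq\Gamma_0$ be the principal congruence subgroup of level $2^k$, for $k\geq2$. It is torsion free, so it is the fundamental group of a closed oriented hyperbolic surface $\Sigma$. The genus $g$ of $\Sigma$ tends to infinity with $k$.

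The action of $\Gamma$ on $R^2$ defines a local system $\Lambda_1$ on $\Sigma$ which is trivial modulo $\mathfrak p$. The flat bundle $E_1=\Lambda_1\otimes_R\mathbb R$ is symplectic. Its projectivization is the unit tangent bundle of $\Sigma$, so its Euler number is $\pm(g-1)$, cp. Milnor [19]. We put
$$Q=\Sigma^6,\qquad\Lambda=\Lambda_1\boxtimes\dots\boxtimes\Lambda_1,\qquad E=\Lambda\otimes_R\mathbb R .$$
Then $E$ has rank $2^6$ and carries a flat nondegenerate symmetric form. We use the same letters for the pull-backs of $\Lambda$ and $E$.

**3.3** We recall the signature theorem with flat coefficients, see Atiyah [1], Lusztig [16] and Meyer [18]. The complexification of a flat symmetric or symplectic bundle $E$ carries a hermitian form. Split it as $E^+\oplus E^-$ into a positive and a negative subbundle, and put
$$\widetilde{ch}(E)=\sum_k2^k\bigl(ch_k(E^+)-ch_k(E^-)\bigr).$$
Then, for a closed oriented smooth manifold $Z$,
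$$\mathrm{Sig}(Z;E)=\pm\langle\widetilde{ch}(E)\,\mathcal L(Z),[Z]\rangle,$$
where $\mathcal L$ is the total Hirzebruch class.

The class $\widetilde{ch}$ is multiplicative up to sign, and $\widetilde{ch}(E_1)$ is $\pm4$ times the Euler class of $E_1$. For the bundle $E$ of 3.2, the class $\widetilde{ch}(E)$ is therefore $\pm(4g-4)^6$ times the generator of $H^{12}(Q)$. So if $\dim Z=16$, and if $N$ is a regular fiber of a smooth map $Z\to Q$, then
$$\mathrm{Sig}(Z;E)=\pm(4g-4)^6\,\mathrm{Sig}(N).\tag{4}$$

**3.4 Proposition** *Let $X$ be an oriented smooth $17$-manifold, split along a compact smooth hypersurface $Z$ as in 3.1. Let $X'$ be a relatively compact open neighborhood of $Z$. Suppose that $X\to Q$ is a map whose restriction to $Z$ is homotopic to a smooth map with regular fiber $N$. Then*
$$(4g-4)^6\,|\mathrm{Sig}(N)|\le2^6\,b_8(X').$$

*Proof.* Let $I$ be the image of $H_8(X';\Lambda)\to H_8(X;\Lambda)$. It is a finitely generated $R$-module, since $X'$ lies in a compact submanifold of $X$.

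The restriction from $X$ to $Z$ factors through $X'$, and $\mathbb R$ is flat over $R$. By (4) and Lemma 3.1, the left-hand side is thus at most the rank of $I$. Now
$$\mathrm{rank}_RI\le\dim I/\mathfrak pI\le\dim\bigl(H_8(X';\Lambda)\otimes_RR/\mathfrak p\bigr)\le\dim H_8(X';\Lambda/\mathfrak p\Lambda).$$
The first inequality uses finite generation, the second holds because $I$ is a quotient of $H_8(X';\Lambda)$, and the third follows from the Bockstein sequence. Finally, $\Lambda/\mathfrak p\Lambda$ is trivial of rank $2^6$. ∎

## 4 Spread sets in dimension four

**4.1 Theorem** *For $m=4$, every spread set is classical.*

*Proof.* We may assume that $A$ is as in Lemma 2.3, and that its secant map is homotopic to $f_{h,j}$. Put $\sigma=\sigma(f_{h,j})$. We show that $|\sigma|\le1$. Proposition 2.4 then gives $|h-j|\le1$. Together with (2), this leaves only $(h,j)=(\pm1,0)$ and $(h,j)=(0,\pm1)$.

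**Step 1.** *A family of branched covers.* We change $a$ slightly on the shell $\frac12<|s|\le1$, so that it becomes smooth for $|s|\geq\frac34$ and 2.3(i) remains true. This affects neither $\Omega^*$, nor $T$, nor the homotopy class of $a|_{\mathbb S^3}$.

Choose an open ball $U\subseteq\Omega^*$ and put
$$Y_0=\{(s,z)\in D\times\widetilde M\mid a(s)-q(z)\in U\}.$$
This is an open subset of $D\times\widetilde M$. So it is a smooth manifold with boundary, although $a$ is only continuous. The map
$$Y_0\to D\times U,\qquad(s,z)\mapsto(s,\,a(s)-q(z))$$
is a double cover, branched along the part of $T$ over $U$. For $|s|>\frac34$ it is a smooth trivial double cover.

Attach two copies of $D\times U$ along the boundary, and multiply everything by $\mathbb R$. With $V=U\times\mathbb R\subseteq\mathbb R^{13}$, we obtain an oriented smooth $17$-manifold $Y$ and a branched double cover
$$\rho:Y\to\mathbb S^4\times V.$$
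Its branch set is homeomorphic over $V$ to $\mathbb R\mathrm P^2\times V$. The second component $\pi:Y\to V$ of $\rho$ is a proper map.

**Step 2.** *Smooth approximations.* Given $\eta>0$, choose a smooth map $a':D\to M$ with $|a'-a|<\eta$ which agrees with $a$ near $\mathbb S^3$. Define a smooth map $\pi':Y\to\mathbb R^{13}$ by
$$\pi'(s,z,t)=(a'(s)-q(z),\,t)$$
on $Y_0\times\mathbb R$, and by $\pi'=\pi$ on the attached pieces. Then $|\pi'-\pi|<\eta$.

Let $(B,t)$ be a regular value of $\pi'$ whose distance from $\mathbb R^{13}\setminus V$ exceeds $\eta$. For every $s\in D$ we have $B+a(s)-a'(s)\in U$. Hence $a'-B$ maps $D$ into $M^*$, and its whole pull-back lies in $Y_0$. The fiber of $\pi'$ over $(B,t)$ is therefore $N(a'-B)$. By 2.3(i), its signature is $\sigma$.

**Step 3.** *A hypersurface.* Let $Q=\Sigma^6$ be as in 3.2. Since $\Sigma\times\mathbb R$ is diffeomorphic to an open subset of $\mathbb R^3$, induction shows that $\Sigma^n\times\mathbb R$ is diffeomorphic to an open subset of $\mathbb R^{2n+1}$. We may thus view $Q\times\mathbb R$ as an open subset of $V$. Put
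$$V'=Q\times(-1,1),\qquad X'=\pi^{-1}(V'),\qquad X=\pi^{-1}(Q\times\mathbb R).$$
Since $\pi$ is proper, $X'$ is relatively compact in $X$.

Choose $\eta$ small. By Sard's theorem, there is a number $\tau$ near $0$ such that $\pi'$ is transversal to $Q\times\{\tau\}$. The preimage
$$Z=\pi'^{-1}(Q\times\{\tau\})$$
is a compact hypersurface in $X'$. It splits $X$ into two parts, which contain $\pi^{-1}(Q\times[1,\infty))$ and $\pi^{-1}(Q\times(-\infty,-1])$, respectively. The linear homotopy between $\pi|_Z$ and $\pi'|_Z$ stays in $Q\times\mathbb R$. So Step 2 and Proposition 3.4 give
$$(4g-4)^6\,|\sigma|\le2^6\,b_8(X').\tag{5}$$

**Step 4.** *Counting Betti numbers.* Let $T'\cong\mathbb R\mathrm P^2\times V'$ be the branch set of $\rho:X'\to\mathbb S^4\times V'$, and let $\iota$ be the inclusion of its complement. Summation over the two sheets gives an exact sequence of sheaves on $\mathbb S^4\times V'$,
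$$0\to\mathbb Z/2\to\rho_*\mathbb Z/2\to\iota_!\mathbb Z/2\to0.$$
The cohomology of the last sheaf is that of the pair $(\mathbb S^4\times V',T')$. Therefore
$$\begin{aligned}b_8(X')&\le b_8(\mathbb S^4\times V')+b_8(\mathbb S^4\times V',T')\\&\le2\,b_8(\mathbb S^4\times Q)+b_7(\mathbb R\mathrm P^2\times Q)\\&=2b_8(Q)+2b_4(Q)+b_7(Q)+b_6(Q)+b_5(Q).\end{aligned}$$

The Poincaré polynomial of $Q$ is $(1+2gx+x^2)^6$. Thus $b_6(Q)=(2g)^6+O(g^5)$, and all other Betti numbers of $Q$ are $O(g^5)$. From (5) we obtain
$$(4g-4)^6\,|\sigma|\le(4g)^6+O(g^5).$$
The number $\sigma$ does not depend on $g$, and $g$ can be taken arbitrarily large. Hence $|\sigma|\le1$. ∎

## 5 Spread sets with a regular arc

In this section $m=8$. The idea of the first lemma is due to Buchanan [3].

**5.1 Lemma** *Let $f:\mathbb S^7\to\mathrm{GL}_8\mathbb R$ be a map with $f(\pm e)=\pm\varepsilon\mathbf 1$, for some $\varepsilon>0$. Suppose that $f(u)$ has no real eigenvalue for $u\neq\pm e$, and that $u\mapsto f(u)e$ has degree $\pm1$ as a map into $\mathbb R^8\setminus0$. Then $f$ is classical.*

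*Proof.* Let $U_+$ be the set of all matrices without eigenvalues in $(-\infty,0]$, and put $U_-=-U_+$. These sets are star-shaped with centers $\pm\mathbf 1$. The two hemispheres around $\pm e$ are mapped by $f$ into $U_\pm$. So the homotopy class of $f$ is determined by the homotopy class of its restriction to the equator,
$$\mathbb S^6\to U_+\cap U_-.$$

A matrix $X\in U_+\cap U_-$ has no real eigenvalues. Let $J(X)$ be the real matrix which acts as $\pm i$ on the generalized eigenspaces of $X$, according to the sign of the imaginary part of the eigenvalue. It depends continuously on $X$, and the segment from $X$ to $J(X)$ stays in $U_+\cap U_-$.

So we can deform the equator into the space of complex structures, and then into the space $\mathrm O(8)/\mathrm U(4)$ of orthogonal complex structures. Replacing $f$ by $cfc$ if necessary, we may assume that it lands in the component $\mathcal J$ which contains $f_{1,0}(\mathbb S^6)$.

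Evaluation at $e$ is a fiber bundle $\mathcal J\to\mathbb S^6$ with fiber $\mathrm{SO}(6)/\mathrm U(3)\cong\mathbb C\mathrm P^3$, and $f_{1,0}|_{\mathbb S^6}$ is a section. Since $\pi_6(\mathbb C\mathrm P^3)=0$, this section generates $\pi_6(\mathcal J)\cong\mathbb Z$.

On the equator, $f$ is thus homotopic to $f_{1,0}\circ\delta$ for a self-map $\delta$ of $\mathbb S^6$. Hence $f$ is homotopic to the composite of $f_{1,0}$ with the suspension of $\delta$. The degree assumption gives $\deg\delta=\pm1$. ∎

The next lemma is a case of the preparation theorem for matrices, see Dencker [4]. We include the short proof.

**5.2 Lemma** *Let $F$ be a smooth curve in $\mathrm{Mat}_m$ with $F(0)=0$ and $F'(0)=\mathbf 1$. There are smooth matrix-valued functions $G(t,X)$ and $H(X)$, defined for $(t,X)$ near the origin of $\mathbb R\times\mathrm{Mat}_m$, such that $G(0,0)=\mathbf 1$, $H(0)=0$, and*
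$$H(X)-t\mathbf 1=G(t,X)\,\bigl(X-F(t)\bigr).\tag{6}$$

*Proof.* Let $\mathcal E$ be the ring of germs of smooth functions of $(t,X)$ at the origin. Let $\mathcal E_0$ be the subring of germs which depend only on $X$, with maximal ideal $\mathfrak m_0$. Malgrange's theorem says that elements of a finitely generated $\mathcal E$-module $\mathcal N$ which span the real vector space $\mathcal N/\mathfrak m_0\mathcal N$ generate $\mathcal N$ over $\mathcal E_0$, provided they are finite in number, see [8] Ch. IV §3.

Let $\mathcal N$ be the quotient of $\mathcal E^m$ by the rows of $X-F(t)$. Since $F(t)$ is $t$ times an invertible matrix, $\mathcal N/\mathfrak m_0\mathcal N$ is spanned by the standard basis vectors. So $t$ times each basis vector is, in $\mathcal N$, an $\mathcal E_0$-linear combination of the basis vectors. These $m$ relations are the rows of (6).

Putting $X=0$ and comparing the terms of order $0$ and $1$ in $t$, we find $H(0)=0$ and $G(0,0)=\mathbf 1$. ∎

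**5.3 Theorem** *For $m=8$, every spread set which contains a regular arc is classical.*

*Proof.* In the chart $s\mapsto A(s)e$, the arc $\gamma$ is a smooth curve with nonzero velocity at $0$. After a further local change of coordinates, we have $\gamma(t)=te$. We normalize $A$ so that $F(t)=A(te)$ satisfies $F(0)=0$ and $F'(0)=\mathbf 1$.

Choose $\delta>0$ such that (6) holds, with $G$ invertible, for $|t|,\|X\|<\delta$. Choose $0<\varepsilon<\delta$ such that $A(s)$ and $H(A(s))$ have operator norm less than $\delta$ for $|s|\le\varepsilon$. Put
$$f(u)=H(A(\varepsilon u)),\qquad u\in\mathbb S^7.$$
By (6),
$$f(u)-t\mathbf 1=G(t,A(\varepsilon u))\,\bigl(A(\varepsilon u)-A(te)\bigr)\qquad\text{for }|t|<\delta.$$

The right-hand side vanishes if $\varepsilon u=te$, and it is invertible otherwise. All eigenvalues of $f(u)$ have absolute value less than $\delta$. Hence $f(\pm e)=\pm\varepsilon\mathbf 1$, and $f(u)$ has no real eigenvalue for $u\ne\pm e$.

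Taking $t=0$, we see that $f$ differs from the secant map of $A$ by the factor $G(0,A(\varepsilon u))$. This factor extends invertibly over the ball, so $f$ is homotopic to the secant map. The claim follows from (2) and Lemma 5.1. ∎

The derivative of a smooth spread set need not define a division algebra. The following lemma shows that it has nevertheless at least one invertible direction.

**5.4 Lemma** *A spread set which is smooth on some nonempty open set contains a regular arc.*

*Proof.* We may assume that $A$ is smooth on $O$. Suppose that $dA_s(w)$ is singular for all $(s,w)\in O\times\mathbb R^m$. On a small open set where its rank is maximal, we can choose a unit vector $v(s,w)$ in its kernel which depends smoothly on $(s,w)$. On a smaller open set, the map
$$\Phi(s,w)=(s,v(s,w))$$
has constant rank $r$ and is a submersion onto an $r$-dimensional submanifold $C\subseteq O\times\mathbb S^{m-1}$.

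The smooth map $\Psi(s,v)=(A(s)v,v)$ is injective on $O\times\mathbb S^{m-1}$. By the rank theorem, $\Psi|_C$ is an immersion at some point $(s,v)\in C$. The kernel of $d\Psi$ at this point is $L\times0$, where
$$L=\{w\in\mathbb R^m\mid dA_s(w)v=0\}.$$

The fiber $\Phi^{-1}(s,v)$ is a manifold of dimension $2m-r$ which lies in $\{s\}\times L$. So $\dim L\geq2m-r$. But $L\times0$ and the tangent space of $C$ meet trivially in a vector space of dimension $2m-1$. This is a contradiction.

Thus some $dA_s(w)$ is invertible, and $t\mapsto s+tw$ gives a regular arc. ∎

## 6 Proof of the main results

**6.1** *Proof of (A) and (B).* By 1.3, the fibration is the unit sphere bundle of $\xi_A$, for a spread set $A$. In the chart of the Grassmannian given by graphs of matrices, a regular arc of fibers is a regular arc in $A$. We choose the coordinates so that the arc lies in this chart.

For $m=4$, the spread set is classical by Theorem 4.1. For $m=8$, it is classical by Theorem 5.3. So $\xi_A$ is isomorphic to the Hopf bundle, over a homeomorphism of the base. By polar decomposition, the isomorphism can be made orthogonal on each fiber. Its restriction to the unit sphere bundle is the required homeomorphism of $\mathbb S^{2m-1}$.

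The statements about the point and line spaces follow from Proposition 1.5. The criterion for the existence of a regular arc is Lemma 5.4. It applies to semialgebraic fibrations because a semialgebraic map is analytic on a dense open set. ∎

**6.2** *Proof of (C).* The linearization is classical by Theorem 4.1 or Theorem 5.3. Now apply Proposition 1.5. ∎

**6.3** We indicate why the method of Section 4 does not remove the hypothesis in (B). The noninjective maps in $\mathrm{Hom}(\mathbb R^{m-1},\mathbb R^m)$ form a subset of codimension $2$ whose singular set has codimension $6$. For $m=4$, a suitable translate of the spread set misses the singular set, and the branch locus is then known exactly. For $m=8$, the expected intersection with the singular set is a surface, and we have no bound for its homology.
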